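\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\vol{\mathrm{vol}}
\def\id{\mathrm{id}}
\def\M{\mathbf M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Local rigidity of the stable norm]{Local rigidity of the stable norm on $T^n$ via calibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marques, Neves, and Sun proved that a flat metric on $T^n$ is locally determined by its stable norm on $H_d(T^n,\R)$ when $d\leq n-2$, and by this norm together with the volume when $d=n-1$. We give a short proof of both statements. It rests on one lemma, which corrects a closed form along a Diophantine direction, and uses no minimal submanifolds.

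In codimension one the argument gives more: up to isometry, a flat metric is a strict local maximum of the volume among the metrics with its stable norm.
\end{abstract}

\maketitle

\section{Introduction}

How much of a Riemannian metric can be recovered from the sizes of its smallest cycles? In negative curvature, the marked length spectrum determines the metric on surfaces, by Croke \cite{Croke} and Otal \cite{Otal}. It determines the metric locally in all dimensions, by Guillarmou--Lefeuvre \cite{GL}.

On a torus the natural invariant is the stable norm $\|\cdot\|_{s,g}$ on $H_d(T^n,\R)$, which assigns to a class the infimum of the $g$-masses of the real Lipschitz cycles in it. Bangert \cite{Bangert} showed that a metric on $T^2$ with the stable norm of a flat metric is flat. For $d=1$ and any $n$, the same conclusion follows from Burago--Ivanov \cite{BI} if the two volumes also agree. Marques--Neves--Sun \cite{MNS} recently proved local rigidity for every $d$, and the purpose of this paper is to give a simpler proof of their result.

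Let $g_0$ be a flat, translation-invariant metric of unit volume on $T^n$. Write $\M$ for $g_0$-mass and $\M_g$ for $g$-mass. A $d$-plane $P$ is \emph{rational} if it is spanned by lattice vectors, in which case it projects to a subtorus $T_P$. We consider the smooth metrics $g$ such that
\begin{equation}\label{H}
\|T_P\|_{s,g}=\M(T_P)\quad\text{for every rational $d$-plane }P.
\end{equation}
The first theorem is \cite[Theorem 1.1]{MNS}.

\begin{thm}\label{main.high}
Let $1\leq d\leq n-2$. The metric $g_0$ has an open neighborhood $\mathcal U$ in the smooth topology such that every $g\in\mathcal U$ satisfying \eqref{H} is isometric to $g_0$.
\end{thm}

This fails for $d=n-1$. On $T^3$, non-flat metrics satisfying \eqref{H} accumulate at $g_0$; see \cite[Theorem 1.4]{MNS} and, independently, Nguyen \cite{Ng1}. Rigidity is restored by prescribing the volume.

\begin{thm}\label{main.one}
Let $d=n-1\geq 1$. The metric $g_0$ has an open neighborhood $\mathcal U$ in the smooth topology such that every $g\in\mathcal U$ satisfying \eqref{H} has $\vol_g(T^n)\leq 1$. If $\vol_g(T^n)=1$, then $g$ is isometric to $g_0$.
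\end{thm}

The last sentence is \cite[Theorem 1.2]{MNS}. The volume inequality is not stated there, and comes out of our proof at no extra cost. Nguyen \cite[Theorem 1.6]{Ng1} proved it for the cubic three-torus, with no closeness assumption, for metrics with a free isometric circle action.

\subsection{Remarks about the proofs}

We keep the outer frame of \cite{MNS}. One writes $g=g_0+h$ with $h$ divergence-free, tests \eqref{H} on the translates of $T_P$, reads the outcome on the Fourier coefficients of $h$, and finishes by interpolation. The reduction of Theorem \ref{main.high} to a bound on the mean of $h$ is also from \cite{MNS}, as is the observation that $\tr h$ is negligible in codimension one.

The hard part is to bound the stable norm from below, and \cite{MNS} does this by two separate arguments on cycles. For $d\leq n-2$, it estimates the tilt of almost minimizing integral currents, using a frequency cutoff and a rational plane that depend on $h$. For $d=n-1$, it obtains foliations by area minimizers from Chambolle--Goldman--Novaga \cite{CGN} and identifies their leaves with constant mean curvature graphs. It then expands their areas to second order and averages over directions with a rational quadrature rule.

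We replace both arguments by Lemma \ref{key}, which is about closed forms and has a proof of a few lines. It says that, in the calibration inequality, the maximum of $|\omega|_g^2$ may be replaced by its mean, up to a quadratic error. Theorem \ref{main.high} follows by applying it to constant forms. Theorem \ref{main.one} follows by applying it to the flux forms of the $n$ vector fields $e_i-\frac12he_i$. No result of \cite{MNS} is used. Apart from the standard choice of gauge, the only tools are Stokes' theorem and Fourier series.

The ingredients of Lemma \ref{key} are classical. The calibration inequality is the easy half of Federer's duality \cite{Federer}; see also \cite{HL}. Solving $\partial_eu=f-\int f$ along a Diophantine vector $e$ is the first step of KAM theory, and Luo--Tran--Yu \cite{LTY} used such correctors in inverse problems for effective Hamiltonians. The lemma can be seen as dual to the integration by parts in \cite[Section 3.3]{MNS}. Moser \cite{Moser} and Nguyen \cite{Ng2} construct exact calibrated minimal foliations in Diophantine directions by Nash--Moser methods, whereas we need only one linear correction. Our choice of vector fields was suggested by Serre's inequality for divergence-free positive tensors \cite{Serre}, which is not used.

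Both theorems are deduced from statements in which $h$ is small in a fixed $C^r$ norm. For $d\leq n-2$ we take $r=4n+3$, where \cite[Theorem 3.1]{MNS} has $r>7n$. For $d=n-1$ we take $r=10n+6$, which is larger than the $r=n+10$ of \cite[Theorem 4.1]{MNS}. The value of $r$ plays no role in Theorems \ref{main.high} and \ref{main.one}, which concern smooth neighborhoods, both here and in \cite{MNS}.

\section{Notation}

We write $(T^n,g_0)=\R^n/\Gamma$, with the Euclidean metric and a lattice $\Gamma$ of covolume one, and denote the dual lattice by $\Gamma^*$. Norms, traces, divergences, and integrals refer to $g_0$ unless they carry the subscript $g$. All tensors are smooth, and symmetric $2$-tensors are identified with symmetric matrices. The letter $C$ stands for constants depending only on $n$, $d$, and $g_0$, and $O(q)$ for a term of size at most $Cq$.

The trace of the restriction of a $2$-tensor $S$ to a plane $P$ is $\tr_PS$. If $P$ has an oriented orthonormal basis $v_1,\dots,v_d$, we set $\Omega_P=v_1^*\wedge\dots\wedge v_d^*$. On $d$-forms, $\langle\cdot,\cdot\rangle_g$ and $|\cdot|_g$ are the inner product and norm induced by $g$. By the Cauchy--Schwarz inequality, $|\omega|_g$ is at least the comass of $\omega$.

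For a tensor $b=\sum_{\xi\in\Gamma^*}\widehat b(\xi)e^{2\pi i\xi\cdot x}$, whose mean is $\widehat b(0)$, we set
$$
\|b\|=\sum_{\xi\in\Gamma^*}(1+|\xi|)^{n+1}|\widehat b(\xi)|
\qquad\text{and}\qquad
[b]=\sup_{\xi\in\Gamma^*}|\widehat b(\xi)|.
$$
Then $[b]\leq\|b\|_{L^2}\leq|b|_{C^0}\leq\|b\|$, and $\|f_1f_2\|\leq\|f_1\|\,\|f_2\|$ for functions. Since $|\widehat b(\xi)|\leq C_r|b|_{C^r}(1+|\xi|)^{-r}$, for $0<\theta<1$ we have
$$
\|b\|\leq [b]^\theta\,\big(C_r|b|_{C^r}\big)^{1-\theta}\sum_{\xi\in\Gamma^*}(1+|\xi|)^{n+1-r(1-\theta)}.
$$
The series converges when $r(1-\theta)>2n+1$. Taking $\theta=1/2$ and $\theta=4/5$ gives
\begin{equation}\label{interp}
\|b\|^2\leq C\,[b]\,|b|_{C^{4n+3}}
\qquad\text{and}\qquad
\|b\|\leq C\,[b]^{4/5}\,|b|^{1/5}_{C^{10n+6}}.
\end{equation}

\subsection{A Diophantine basis}

Fix once and for all an orthonormal basis $e_1,\dots,e_n$ of $\R^n$ and a number $c>0$ such that
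\begin{equation}\label{dioph}
|\xi\cdot e_i|\geq c\,|\xi|^{-n}\quad\text{for all }\xi\in\Gamma^*\setminus\{0\}\text{ and }1\leq i\leq n.
\end{equation}
Such a basis exists. Indeed, for a random orthonormal basis and given $\xi$ and $i$, the inequality fails with probability at most $Cc|\xi|^{-n-1}$, and these numbers add up to less than $1$ when $c$ is small. A \emph{coordinate plane} is a plane spanned by some of the $e_i$.

\subsection{The gauge}

As in \cite{MNS}, we use the following standard form of Ebin's slice theorem \cite{Ebin}. Its proof is recalled in Appendix \ref{app}.

\begin{lemm}\label{slice}
Given an integer $r\geq 1$ and $\delta>0$, there is an open neighborhood $\mathcal U$ of $g_0$ in the smooth topology with the following property. For each $g\in\mathcal U$ there is a diffeomorphism $\varphi$, isotopic to the identity, such that $h=\varphi^*g-g_0$ satisfies $\dv h=0$ and $|h|_{C^r}<\delta$.
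\end{lemm}

The metric $\varphi^*g$ has the same stable norm and the same volume as $g$. In terms of Fourier coefficients, $\dv h=0$ reads
\begin{equation}\label{divfree}
\widehat h(\xi)(\xi,\cdot)=0\quad\text{for all }\xi\in\Gamma^*.
\end{equation}

\section{Proof of Theorem \ref{main.high}}

By Lemma \ref{slice}, it is enough to prove the following statement.

\begin{thm}\label{high}
Let $1\leq d\leq n-2$. There is $\delta>0$ such that, if $g=g_0+h$ satisfies \eqref{H}, $\dv h=0$, and $|h|_{C^{4n+3}}<\delta$, then $h=0$.
\end{thm}

\subsection{Basic idea}

Let $K=\widehat h(0)$. No translate of $T_P$ has $g$-area below $\M(T_P)$, so the averages of $\tr_Ph$ over these translates are nonnegative up to $O(\|h\|^2)$. The Fourier coefficients of a nonnegative function are bounded by its mean. Thus everything depends on an upper bound for $K$.

For this we calibrate. We have $|\Omega_P|_g^2\approx1-\tr_Ph$. If $P$ contains a Diophantine vector, adding an exact form to $\Omega_P$ turns the right side into the constant $1-\tr_PK$. By \eqref{H}, this constant cannot be less than $1$, again up to $O(\|h\|^2)$.

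\subsection{Preliminaries}\label{prelim}

In this subsection we allow $1\leq d\leq n-1$. We assume that $g=g_0+h$ satisfies \eqref{H} and that $\|h\|\leq 1/2$, and we put $K=\widehat h(0)$.

For every closed $d$-form $\omega$ and every oriented $d$-plane $P$,
\begin{equation}\label{calib}
|\langle\widehat\omega(0),\Omega_P\rangle|\leq\max_{T^n}|\omega|_g .
\end{equation}
To see this, suppose first that $P$ is rational. Since $\omega$ is cohomologous to its mean, every real cycle $\Sigma$ homologous to $T_P$ satisfies
$$
\M(T_P)\,|\langle\widehat\omega(0),\Omega_P\rangle|=\Big|\int_\Sigma\omega\Big|\leq\M_g(\Sigma)\max_{T^n}|\omega|_g .
$$
Taking the infimum over $\Sigma$ and using \eqref{H} gives \eqref{calib}. The general case follows because rational planes are dense.

The next lemma improves the maximum in \eqref{calib} to a mean.

\begin{lemm}\label{key}
Let $P$ be an oriented coordinate $d$-plane and $\Omega=\Omega_P$. If $\omega$ is a closed $d$-form and $f$ is a real function with $|\omega|_g^2\leq 1+f$, then
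$$
\langle\widehat\omega(0),\Omega\rangle^2\leq 1+\widehat f(0)+C\|f\|\big(\|f\|+\|h\|+|\omega-\Omega|_{C^0}\big).
$$
\end{lemm}

\begin{proof}
Let $e$ be one of the vectors $e_i$ that lie in $P$, and set
$$
u=\sum_{\xi\neq0}\frac{\widehat f(\xi)}{2\pi i\,\xi\cdot e}\,e^{2\pi i\xi\cdot x},
\qquad
\beta=du\wedge\iota_e\Omega .
$$
By \eqref{dioph}, $u$ is a smooth real function with $|du|\leq c^{-1}\|f\|$. The form $\beta$ is exact, $|\beta|\leq C\|f\|$, and
$$
\langle\Omega,\beta\rangle=\partial_eu=f-\widehat f(0).
$$
Moreover, $\langle\omega,\beta\rangle_g$ differs from $\langle\Omega,\beta\rangle$ by at most $C|\beta|(|h|+|\omega-\Omega|)$. Hence, at every point,
\begin{align*}
|\omega-\tfrac12\beta|_g^2&=|\omega|_g^2-\langle\omega,\beta\rangle_g+\tfrac14|\beta|_g^2\\
&\leq 1+\widehat f(0)+C\|f\|\big(\|f\|+\|h\|+|\omega-\Omega|_{C^0}\big).
\end{align*}
Now apply \eqref{calib} to the closed form $\omega-\frac12\beta$, which has the same mean as $\omega$.
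\end{proof}

\begin{prop}\label{fourier}
For every $\xi\in\Gamma^*$, including $\xi=0$, and every $d$-plane $P\subset\xi^\perp$,
$$
|\tr_P\widehat h(\xi)|\leq C\|h\|^2 .
$$
\end{prop}

\begin{proof}
Let $P$ be rational. By \eqref{H}, $\M_g(x+T_P)\geq\M(T_P)$ for all $x$, and the $g$-area element of $x+T_P$ is $(1+\frac12\tr_Ph+O(|h|^2))\,dA$. So there is a constant $C_0=C_0(n,d)$ such that
$$
F(x)=\fint_{T_P}\tr_Ph(x+y)\,dA(y)+C_0\|h\|^2\geq0\quad\text{for all }x .
$$
We have $\widehat F(0)=\tr_PK+C_0\|h\|^2$, and $\widehat F(\xi)=\tr_P\widehat h(\xi)$ when $0\neq\xi\perp P$. Since $F\geq 0$,
\begin{equation}\label{lower}
\tr_PK\geq-C_0\|h\|^2,
\qquad
|\tr_P\widehat h(\xi)|\leq\tr_PK+C_0\|h\|^2\quad\text{if }0\neq\xi\perp P .
\end{equation}
Rational $d$-planes are dense among all $d$-planes, and also among those contained in the rational hyperplane $\xi^\perp$. Thus \eqref{lower} holds for every $P$. It remains to prove that $\tr_PK\leq C\|h\|^2$.

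Suppose first that $P$ is a coordinate plane. Since $g^{-1}=I-h+O(|h|^2)$, we have
$$
|\Omega_P|_g^2=\det(g^{-1}|_P)\leq1+f,\qquad\text{where }f=-\tr_Ph+C\|h\|^2 .
$$
Here $\|f\|\leq C\|h\|$, so Lemma \ref{key} with $\omega=\Omega_P$ gives $1\leq1-\tr_PK+C\|h\|^2$. Adding over all coordinate $d$-planes, we get
$$
\tbinom{n-1}{d-1}\tr K\leq C\|h\|^2 .
$$
An arbitrary $d$-plane $P$ is one of the $\binom nd$ planes spanned by $d$ vectors of some other orthonormal basis. The traces of $K$ on these planes also add up to $\binom{n-1}{d-1}\tr K$, and each is at least $-C_0\|h\|^2$ by \eqref{lower}. Therefore $\tr_PK\leq C\|h\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{high}}

\begin{proof}
If $\delta$ is small, then $\|h\|\leq1/2$ by \eqref{interp}. Fix $\xi\in\Gamma^*$, put $S=\widehat h(\xi)$, and let $v_0\in\xi^\perp$ be a unit vector. Since $d\leq n-2$, we can complete it to an orthonormal family $v_0,\dots,v_d$ in $\xi^\perp$. Let $P_j$ be the span of this family with $v_j$ omitted. Then
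$$
d\cdot S(v_0,v_0)=\sum_{j=1}^d\tr_{P_j}S-(d-1)\tr_{P_0}S ,
$$
and so $|S(v_0,v_0)|\leq C\|h\|^2$ by Proposition \ref{fourier}. Polarization and \eqref{divfree} give $|S|\leq C\|h\|^2$. As $\xi$ was arbitrary, \eqref{interp} yields
$$
[h]\leq C\|h\|^2\leq C\delta\,[h].
$$
If $C\delta<1$, then $h=0$.
\end{proof}

\section{Volume comparison in codimension one}

By Lemma \ref{slice}, Theorem \ref{main.one} is a consequence of the following estimate.

\begin{thm}\label{one}
Let $d=n-1$. There is $\delta>0$ such that, if $g=g_0+h$ satisfies \eqref{H}, $\dv h=0$, and $|h|_{C^{10n+6}}<\delta$, then
$$
\vol_g(T^n)\leq 1-\frac{1}{16(n-1)}\|h\|_{L^2}^2 .
$$
\end{thm}

\subsection{Basic idea}

Proposition \ref{fourier} now controls only the trace of $h$, so we need a calibration that sees second-order terms. For a constant unit vector $v$, the field $X=v-\frac12hv$ agrees to first order with the $g$-unit field $g^{-1/2}v$, and it is divergence-free because $h$ is. Its squared $g$-length is about $1-\frac34|hv|^2$. On the other hand, the quadratic term of $\log\det g$ is $-\frac12|h|^2$. The theorem comes from the inequality $\frac34>\frac12$.

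\subsection{Proof of Theorem \ref{one}}

\begin{proof}
Take $\delta\leq1$ small enough that $\|h\|\leq1/2$. Set
$$
K=\widehat h(0),\qquad\tau=\tr h,\qquad\ell=\tau-\tfrac12|h|^2,\qquad\mathcal E=\|h\|\,\|\tau\|+\|h\|^3 .
$$
All errors below will be $O(\mathcal E)$, and we begin by checking that $\mathcal E$ is negligible. By \eqref{divfree}, $\widehat\tau(\xi)=\tr_{\xi^\perp}\widehat h(\xi)$ for $\xi\neq0$. Also $(n-1)\widehat\tau(0)=\sum_i\tr_{e_i^\perp}K$. Hence $[\tau]\leq C\|h\|^2$ by Proposition \ref{fourier}. The second inequality in \eqref{interp} gives $\|\tau\|\leq C\|h\|^{8/5}$ and $\|h\|\leq C\|h\|_{L^2}^{4/5}$. Therefore
\begin{equation}\label{error}
\mathcal E\leq C\|h\|^{13/5}\leq C\|h\|_{L^2}^{2+2/25}.
\end{equation}

We have $\log\det g=\ell+O(|h|^3)$ and $\ell^2\leq C(\tau^2+|h|^4)\leq C\mathcal E$. Thus
\begin{equation}\label{det}
\frac1{\det g}=1-\ell+O(\mathcal E)
\qquad\text{and}\qquad
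\vol_g(T^n)=1+\frac12\int_{T^n}\ell\,dV+O(\mathcal E).
\end{equation}

Let $v$ be one of $e_1,\dots,e_n$, and consider
$$
X=v-\tfrac12hv,\qquad\omega=\iota_XdV,\qquad\Omega=\iota_vdV .
$$
Then $\Omega=\Omega_P$ for the suitably oriented coordinate hyperplane $P=v^\perp$. The form $\omega$ is closed because $\dv h=0$, and
$$
|\omega-\Omega|_{C^0}\leq\|h\|,\qquad\langle\widehat\omega(0),\Omega\rangle=1-\tfrac12K(v,v).
$$
From the matrix identity $(I+h)(I-\frac12h)^2=I-\frac34h^2+\frac14h^3$ we get $g(X,X)=1-\frac34|hv|^2+O(|h|^3)$. Since $dV_g=\sqrt{\det g}\,dV$, it follows from \eqref{det} that
$$
|\omega|_g^2=\frac{g(X,X)}{\det g}\leq1+f,\qquad\text{where }f=-\ell-\tfrac34|hv|^2+C\mathcal E .
$$
We have $\|f\|\leq C(\|\tau\|+\|h\|^2)\leq C\|h\|$, so the error term in Lemma \ref{key} is at most $C\mathcal E$. That lemma gives
$$
1-K(v,v)\leq\big(1-\tfrac12K(v,v)\big)^2\leq1-\int_{T^n}\ell\,dV-\frac34\int_{T^n}|hv|^2\,dV+C\mathcal E .
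$$
Add these inequalities for $v=e_1,\dots,e_n$, and substitute $\tr K=\int\ell\,dV+\frac12\|h\|_{L^2}^2$. The result is
$$
(n-1)\int_{T^n}\ell\,dV\leq-\frac14\|h\|_{L^2}^2+C\mathcal E .
$$
Together with \eqref{error} and \eqref{det}, this shows that
$$
\vol_g(T^n)\leq1-\Big(\frac1{8(n-1)}-C\delta^{2/25}\Big)\|h\|_{L^2}^2 ,
$$
which proves the theorem once $\delta$ is small.
\end{proof}

\appendix

\section{The divergence-free gauge}\label{app}

We recall the usual proof of Lemma \ref{slice}; compare \cite[Theorem 3.6]{Via}. Let $C_0^{k,1/2}$ be the H\"older space of vector fields on $T^n$ with zero mean. The map
$$
\Phi(Y,g)=\dv\big((\id+Y)^*g\big)
$$
is of class $C^1$ from a neighborhood of $(0,g_0)$ in $C_0^{r+1,1/2}\times C^{r+3}$ to $C_0^{r-1,1/2}$, and $\Phi(0,g_0)=0$. Its derivative in $Y$ at $(0,g_0)$ is $Y\mapsto\Delta Y+\nabla\dv Y$. This operator is elliptic and self-adjoint, and its kernel consists of the constant fields. By Schauder theory it is an isomorphism from $C_0^{r+1,1/2}$ onto $C_0^{r-1,1/2}$.

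The implicit function theorem gives a continuous map $g\mapsto Y(g)$ with $Y(g_0)=0$ and $\Phi(Y(g),g)=0$. For $g$ close to $g_0$ in $C^{r+3}$, the maps $\id+tY(g)$, $0\leq t\leq1$, are diffeomorphisms, and $\varphi=\id+Y(g)$ satisfies $|\varphi^*g-g_0|_{C^r}<\delta$. If $g$ is smooth, then $Y(g)$ solves a quasilinear elliptic system with smooth coefficients, and so it is smooth. \qed

\end{document}
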